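\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theom}{Theorem}[section]
\newtheorem{df}[theom]{Definition}
\newtheorem{lemm}[theom]{Lemma}
\newtheorem{coro}[theom]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\quad}{\hfill$\Box$\par\vskip12pt}

\title{\Large\bf GROUP ALGEBRAS OF COUNTABLE HYPER-(LOCALLY LINEAR) ICC GROUPS ARE PRIMITIVE IN CHARACTERISTIC ZERO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a countable group with an ascending normal series whose factors are locally linear. We prove that if the FC center of $G$ is trivial, then $KG$ is primitive for every field $K$ of characteristic zero. For uncountable $K$ the condition is also necessary. In characteristic zero, this puts the known theorems on locally finite, polycyclic and countable locally free groups under one statement, and it covers direct limits of linear groups of unbounded degree. The factors may also be locally hyperbolic groups, or direct limits of residually finite soluble groups.
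\end{abstract}

\section{INTRODUCTION}

A ring is primitive when it acts faithfully on some irreducible module. The basic problem about primitive group algebras is to recognize them from the group. For a countable group $G$ and an uncountable field $K$ there is a simple obstruction: $KG$ cannot be primitive unless the FC center
$$\Delta(G)=\{g\in G \mid [G:C_G(g)]<\infty\}$$
is trivial, that is, unless $G$ is an ICC group. In this paper we show that in characteristic zero this is the only obstruction for a large class of groups.

The problem has been studied along three lines, with different methods. The first primitive group algebras were found by Formanek and Snider \cite{FS}, who treated countable locally finite groups. Next, Domanov \cite{Dom}, Farkas and Passman \cite{FP} and Roseblade \cite{Ro} showed that for a non-trivial polycyclic-by-finite group $G$, the algebra $KG$ is primitive exactly when $\Delta(G)=1$ and $K$ is not algebraic over a finite field. Brookes \cite{Br} went on to soluble groups with trivial periodic radical, and Brookes and Brown \cite{BB} to countable nilpotent groups. The third line begins with Formanek's theorem on free products \cite{For}. Nishinaka \cite{Ni} proved primitivity for countable non-abelian locally free groups, and his method was developed by Alexander and Nishinaka \cite{AN} and applied to acylindrically hyperbolic groups by Abbott and Dahmani \cite{AD}. Recently Flores \cite{Fl} obtained primitivity over all fields for countable linear groups with trivial amenable radical, among other groups.

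Call a group \emph{locally linear} if each finitely generated subgroup embeds in some $GL_n(k)$. Both $n$ and the field $k$ may depend on the subgroup. An \emph{ascending normal series} of $G$ is a chain $1=G_0\le G_1\le\cdots\le G_\gamma=G$ of normal subgroups of $G$, indexed by ordinals, with unions at limit ordinals. A group having such a series with locally linear factors is \emph{hyper-(locally linear)}.

\begin{theom}\label{Main}
Let $G$ be a countable hyper-(locally linear) group and $K$ a field of characteristic zero.

$(1)$ If $\Delta(G)=1$, then $KG$ is primitive.

$(2)$ If $K$ is uncountable, then $KG$ is primitive if and only if $\Delta(G)=1$.
\end{theom}

Locally finite, locally nilpotent, locally polycyclic and locally free groups are all locally linear, and every soluble group is hyper-(locally linear). No restriction is placed on torsion, on the amenable radical, or on the way the factors act on each other.

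Linearity is used only through a form of the Tits alternative. Let $\Rad(H)$ be the largest amenable normal subgroup of $H$, and recall that a group is $C^*$-simple if its reduced $C^*$-algebra is simple.

\begin{theom}\label{Gen}
The conclusions of Theorem \ref{Main} hold for every countable group $G$ having an ascending normal series in which each finitely generated subgroup $H$ of each factor satisfies one of the following:

{\rm (T1)} $H$ is residually finite and virtually soluble;

{\rm (T2)} $H$ has a non-abelian free subgroup and $H/\Rad(H)$ is $C^*$-simple.
\end{theom}

These theorems do not decide the problem for all countable ICC groups. Characteristic zero is needed: in characteristic $p$, the algebra of the ICC group $C_p\wr\Z$ has a non-zero nil ideal.

We explain the proof. We work over $\Q$ and build an irreducible module in three stages, along normal subgroups $R\le M_1\le M_2$ chosen so that every non-zero ideal of $\Q G$ meets $\Q M_2$. The subgroup $R$ is locally virtually nilpotent, and its module is obtained with the help of the $S$-unit theorem (Theorem \ref{ThR}). Clifford theory reduces the other two stages to the primitivity of crossed products. The group $M_2/M_1$ is trivial or has free subgroups, and there a variant of the support counting of \cite{Ni,AN,Fl} applies (Theorem \ref{ThB}).

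The main new point concerns $M_1/R$. This group is locally virtually soluble but has no non-trivial abelian or locally finite normal subgroup, so that neither induction from such a subgroup nor the use of free subgroups is available. We show that it has no confined virtually soluble subgroup (Lemma \ref{conf}). As a result, a suitable conjugate of any finite set of non-identity elements can be separated from a given finitely generated subgroup by a subgroup of locally finite index. Maschke's theorem then lets us enlarge an irreducible module step by step, as in the locally finite case (Theorem \ref{ThA}).

\section{PRELIMINARIES}

Modules are left modules. We write $a^x=x^{-1}ax$, and $\langle f^N\rangle$ for the subgroup generated by the $N$-conjugates of $f$. For $N\lhd G$ put
$$\Delta_G(N)=\{g\in G\mid [N:C_N(g)]<\infty\},$$
a normal subgroup of $G$. A subgroup $\Gamma_1\le\Gamma$ has \emph{locally finite index} if $[H:H\cap\Gamma_1]<\infty$ for every finitely generated $H\le \Gamma$.

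A group is not a finite union of cosets of subgroups of infinite index. Hence we have \emph{Neumann's lemma}: if $F$ and $Y$ are finite subsets of $G$ and each element of $F$ has infinitely many conjugates under a subgroup $N$, then $F^x\cap Y=\emptyset$ for some $x\in N$.

Every group $\Gamma$ has a largest locally virtually nilpotent normal subgroup, by the Hirsch--Plotkin--Baer theorem \cite[Theorem 2.31]{Rob}. We denote it by $\rho(\Gamma)$. Finitely generated FC-groups are virtually abelian, so $\rho(\Gamma)$ contains every normal FC-subgroup.

\begin{lemm}\label{rad}
$(1)$ Let $\sigma$ be $\rho$ or $\Rad$, and $f\in\Gamma$. If $f\in\sigma(\Gamma)$, then $f\in\sigma(H)$ for every subgroup $H\ni f$. Conversely, if $f\in \sigma(H)$ for a cofinal family of finitely generated subgroups $H$, then $f\in\sigma(\Gamma)$.

$(2)$ Let $N\lhd H$ have finite index and let $f\in H$. If $\langle f^N\rangle$ is locally virtually nilpotent, then $f\in\rho(H)$.

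$(3)$ If $\rho(\Gamma)=1$ and $\Gamma_1$ has locally finite index in $\Gamma$, then $\rho(\Gamma_1)=1$.
\end{lemm}

\begin{pf}
(1) Both properties pass to subgroups and to directed unions.

(2) The subgroup $\langle f^N\rangle\cap N$ is normal in $N$, so it lies in $\rho(N)$. It contains $[f,N]$ and a positive power of $f$. Thus the image of $f$ in $H/\rho(N)$ has finite order and finitely many conjugates. By Dietzmann's lemma its normal closure is finite, and so $\langle f^H\rangle$ is locally virtually nilpotent.

(3) Let $f\in\rho(\Gamma_1)$ and let $H\ni f$ be a finitely generated subgroup of $\Gamma$. Apply (2) to the core of $H\cap\Gamma_1$ in $H$, and then apply (1).
\end{pf}

We shall use the following known results.

\begin{lemm}\label{known}
$(1)$ {\rm (\cite[Theorem 2]{Ps73})} If $\Delta(G)=1$ and $\Q G$ is primitive, then $KG$ is primitive for every field $K\supseteq\Q$.

$(2)$ {\rm (\cite{RS})} If $P$ is nilpotent, then every non-zero ideal of a factor ring of $\Q P$ contains a non-zero central element.

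$(3)$ {\rm (\cite{Ev,PS})} Let $c_1,\dots,c_m$ be non-zero algebraic numbers and $U$ a finitely generated subgroup of $\overline{\Q}^{\,*}$. The equation $\sum c_jx_j=1$ has only finitely many solutions $(x_j)\in U^m$ in which no non-empty subsum vanishes.

$(4)$ {\rm (\cite{Ha})} Finite direct products of $C^*$-simple groups, and subgroups of finite index in $C^*$-simple groups, are $C^*$-simple.

$(5)$ {\rm (\cite{Haa,Ken})} Let $Q$ be $C^*$-simple with regular representation $\lambda$, and let $f_1,\dots,f_m\in Q\setminus\{1\}$. There are $n\ge2$ and $x_1,\dots,x_n\in Q$ with $\|\sum_{i,j}\lambda(x_if_jx_i^{-1})\|\le n/2$.

$(6)$ {\rm (\cite{Poz,BKKO})} A linear group with trivial amenable radical is $C^*$-simple.
\end{lemm}

\begin{lemm}\label{lin}
Every finitely generated linear group $H$ satisfies {\rm (T1)} or {\rm (T2)}.
\end{lemm}

\begin{pf}
We use standard facts from \cite{We}. By Mal'cev's theorem $H$ is residually finite, and by Tits' theorem \cite{Ti} we may assume that it has a non-abelian free subgroup. The largest soluble normal subgroup $S$ of $H$ is Zariski closed, so $H/S$ is a finitely generated linear group. By \cite{Ti} again, $\Rad(H)/S$ is locally finite. Periodic subgroups of finitely generated linear groups are virtually nilpotent, so $\Rad(H)/S$ is finite by the choice of $S$. Thus $\Rad(H)$ is closed, $H/\Rad(H)$ is linear, and Lemma \ref{known} (6) applies.
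\end{pf}

Let $E$ be a division ring and $E*\Gamma=\bigoplus_{g\in\Gamma}Eu_g$ a crossed product; see \cite{Ps89}. For $P\le\Gamma$, let $\pi_P:E*\Gamma\to E*P$ be the projection. Every non-zero ideal of $E*\Gamma$ contains an element whose support contains $1$.

Let $V$ be an irreducible $E*P$-module. The induced module is cyclic and is generated by $V$. So it has an irreducible quotient, and every such quotient contains $V$. Also, if $\Gamma$ is the union of a chain $P_0\le P_1\le\cdots$, and $V_0\subseteq V_1\subseteq\cdots$ are irreducible modules for the rings $E*P_n$, then $\bigcup V_n$ is an irreducible $E*\Gamma$-module.

\begin{lemm}\label{step}
Let $E$ have characteristic zero, let $P$ have finite index in $H$, and let $V$ be an irreducible $E*P$-module. If $a\in E*H$ and $\pi_P(a)V\ne0$, then $U=(E*H)\otimes_{E*P}V$ has an irreducible direct summand $V'$ with $aV'\neq0$. Moreover $V$ embeds in $V'$.
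\end{lemm}

\begin{pf}
Let $N$ be the core of $P$ in $H$. By Clifford's theorem $V$, and hence $U$, is completely reducible over $E*N$. By Maschke's theorem $U$ is completely reducible over $E*H$. The component of $a(1\otimes v)$ in $1\otimes V$ is $1\otimes\pi_P(a)v$. So $aU\ne0$, and some irreducible summand $V'$ has $aV'\ne0$. Being a quotient of $U$, it contains $V$.
\end{pf}

\begin{df}
Let $N\lhd G$. A $\Q N$-module $W$ is \emph{$G$-faithful} if for every non-zero $a\in\Q N$ there is $g\in G$ with $a^gW\ne0$.
\end{df}

The next lemma is an intersection theorem of a familiar kind, proved by the $\Delta$-method of \cite{Ps77}.

\begin{lemm}\label{int}
Let $N\lhd G$ and $\Delta_G(N)\le N$. If $\Q N$ has a $G$-faithful irreducible module $W$, then $\Q G$ is primitive.
\end{lemm}

\begin{pf}
There is an irreducible $\Q G$-module containing $W$, and its annihilator meets $\Q N$ trivially. So it suffices to show that every non-zero ideal $I$ of $\Q G$ meets $\Q N$.

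Choose $0\ne a\in I$ whose support meets as few cosets of $N$ as possible. We may assume that $a_1=\pi_N(a)\ne0$. Suppose that $a$ has a non-zero component $b$ on another coset. For $x\in\Q N$, the element $a_1xa-axa_1$ of $I$ meets fewer cosets, so it is zero. Hence $a_1xb=bxa_1$. Let $*$ be the linear extension of $g\mapsto g^{-1}$, and put $\alpha=a_1a_1^*$ and $\beta=ba_1^*$. Then
$$(y\alpha)^x\,b=(y\beta)^x\,a_1\qquad(x,y\in N).$$

Fix $y$. Put $D=\Delta_G(N)$ and $\delta=\pi_D(y\alpha)$. For $x$ in a suitable subgroup $N_0$ of finite index in $N$ we have $\delta^x=\delta$, so that
$$\delta b=(y\beta)^xa_1-(y\alpha-\delta)^xb .$$
The supports of $y\beta$ and $y\alpha-\delta$ avoid $D$. By Neumann's lemma we can choose $x\in N_0$ so that the support of the right side avoids $\supp(\delta b)$. Therefore $\pi_D(y\alpha)b=0$.

Now $\alpha=\sum_y y^{-1}\pi_D(y\alpha)$, where $y^{-1}$ runs over a left transversal of $D$ in $N$. So $\alpha b=0$. But $\alpha a_1\ne0$, because $\alpha a_1a_1^*=\alpha\alpha^*\ne0$. Thus $\alpha a$ is a non-zero element of $I$ meeting fewer cosets than $a$, a contradiction.
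\end{pf}

The following application of stable Clifford theory \cite{Da} passes from one normal subgroup to the next.

\begin{lemm}\label{ext}
Let $G$ be countable, and let $N\le M$ be normal subgroups of $G$ with $M\le N\Delta_G(N)$. Suppose that $E*\Gamma$ is primitive whenever $\Gamma$ has locally finite index in $M/N$ and $E$ is a countable division ring of characteristic zero. If $\Q N$ has a $G$-faithful irreducible module, then so has $\Q M$.
\end{lemm}

\begin{pf}
Let $W$ be the given module and $T=\{m\in M\mid m\otimes W\cong W\}$ its inertia group. A finitely generated subgroup of $M/N$ is the image of a finitely generated $H\le M\cap\Delta_G(N)$. Such an $H$ centralizes some $N_0\lhd N$ of finite index. The modules $h\otimes W$ $(h\in H)$ all have the same restriction to $N_0$, so they are quotients of $\Q N\otimes_{\Q N_0}W$. By Clifford's theorem this module has finite length. Hence the $h\otimes W$ fall into finitely many isomorphism classes, and $T/N$ has locally finite index in $M/N$.

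Let $E=\End_{\Q N}W$, a countable division ring, and let $\cE=\End_{\Q T}(\Q T\otimes_{\Q N}W)$. We let both act on the right. Then $\cE$ is a crossed product $E*(T/N)$, in which $u_t$ maps $1\otimes W$ isomorphically onto $t\otimes W$. By hypothesis $\cE$ has a faithful irreducible module $V$. The $\Q M$-module
$$X=\Q M\otimes_{\Q N}W=\bigoplus_{m\in M/T}(m\otimes W)\otimes_E\cE$$
is a free right $\cE$-module. Put
$$S=X\otimes_{\cE}V=\bigoplus_{m\in M/T}(m\otimes W)\otimes_EV .$$

The displayed summands are the homogeneous components of $S$ over $\Q N$, and $M$ permutes them transitively. So a non-zero $\Q M$-submodule of $S$ meets $W\otimes_EV$ in a non-zero $\Q T$-submodule. By the density theorem the latter is $W\otimes_EV'$ for an $E$-subspace $V'$. Stability under $t\in T$ gives $u_tV'\subseteq V'$. Hence $V'=V$, and $S$ is irreducible.

Since $X$ is free over $\cE$ and $V$ is faithful, $S$ and $X$ have the same annihilator in $\Q M$. Let $0\ne a\in\Q M$. After multiplying on the left by an element of $M$, we may assume that $\pi_N(a)\neq0$. Choose $g\in G$ with $\pi_N(a)^gW\ne0$. Then $a^gX\ne0$, and so $a^gS\ne0$.
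\end{pf}

\section{CONSTRUCTION OF IRREDUCIBLE MODULES}

In this section we carry out the three stages of the construction independently of one another. We begin with the middle one.

\begin{df}
A countable group $\Gamma$ is \emph{of type A} if $\rho(\Gamma)=1$ and every finitely generated subgroup of $\Gamma$ satisfies {\rm (T1)}.
\end{df}

A subgroup $A\le\Gamma$ is \emph{confined} by a finite set $F\subseteq\Gamma\setminus\{1\}$ if $F^x\cap A\ne\emptyset$ for all $x\in\Gamma$. Hartley and Zalesskii \cite{HZ} used this notion to study ideals in group algebras of locally finite groups. For confined subgroups of finitely generated soluble groups, see Le Boudec and Matte Bon \cite{LM}. Below, $A^k$ is the subgroup generated by the $k$-th powers in $A$, and $A^{(d)}$ is the $d$-th derived subgroup.

\begin{lemm}\label{conf}
Let $\Gamma$ be of type A. If $A\le\Gamma$ and $(A^k)^{(d)}=1$ for some $k,d\geq1$, then $A$ is not confined.
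\end{lemm}

\begin{pf}
Suppose that $A$ is confined. In the series $A\ge A^k\ge (A^k)'\ge\cdots\ge1$, let $A_0$ be the last confined term, say confined by $F$. The next term $A_1$ is generated by the values on $A_0$ of a word $w$, which is either a $k$-th power or a commutator.

Since $A_1$ is not confined, there are $x_n\in\Gamma$ such that each non-identity element of $\Gamma$ lies in only finitely many of the groups $A_1^{x_n}$. Passing to a subsequence, we may assume that the characteristic functions of the groups $A_0^{x_n}$ converge pointwise. The limit is the characteristic function of a subgroup $B$, which is again confined by $F$. A value of $w$ on $B$ lies in $A_1^{x_n}$ for all large $n$, so it is trivial. Thus $B$ satisfies the law $w=1$.

Let $H\supseteq F$ be finitely generated. It embeds in its profinite completion $\widehat H$. The closure $\widehat B$ of $B\cap H$ in $\widehat H$ satisfies $w=1$. The finitely many closed sets
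$$\{x\in\widehat H\mid f^x\in\widehat B\}\qquad(f\in F)$$
cover $H$, and hence cover $\widehat H$. So one of them has an interior point. That is, there are $f\in F$, $h\in H$ and $N\lhd H$ of finite index with $f^{yh}\in\widehat B$ for all $y\in N$. It follows that $\langle f^N\rangle$ satisfies $w=1$. It is therefore abelian or periodic, and in the second case it is locally finite by (T1). Lemma \ref{rad} (2) gives $f\in\rho(H)$.

As $F$ is finite, the same $f$ occurs for a cofinal family of subgroups $H$. By Lemma \ref{rad} (1) we get $1\neq f\in\rho(\Gamma)$, a contradiction.
\end{pf}

\begin{theom}\label{ThA}
Let $\Gamma$ be of type A, and let $E$ be a countable division ring of characteristic zero. Then every crossed product $E*\Gamma$ is primitive.
\end{theom}

\begin{pf}
List the elements of $\Gamma$ as $g_1,g_2,\dots$, and the elements of $E*\Gamma$ whose support contains $1$ as $a_1,a_2,\dots$. Put $P_0=1$ and $V_0=E$. We construct finitely generated subgroups $P_n\ge\langle P_{n-1},g_n\rangle$ and irreducible $E*P_n$-modules $V_n\supseteq V_{n-1}$ such that some conjugate of $a_n$ lies in $E*P_n$ and does not annihilate $V_n$. Then $\bigcup V_n$ is irreducible and faithful.

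Write $P=P_{n-1}$. For finitely generated $H\ge P$, let $\mathrm{cl}_H(P)$ be the intersection of the subgroups of finite index in $H$ that contain $P$. It has the same image as $P$ in every finite quotient of $H$. Since $H$ is residually finite, it satisfies all the laws of $P$. These subgroups increase with $H$, so their union $A$ is a subgroup satisfying the laws of $P$. As $P$ is virtually soluble, $(A^k)^{(d)}=1$ for some $k$ and $d$.

Let $F=\supp(a_n)\setminus\{1\}$. By Lemma \ref{conf} there is $x\in\Gamma$ with $F^x\cap A=\emptyset$. Put $P_n=\langle P,F^x,g_n\rangle$. Since $F^x$ avoids $\mathrm{cl}_{P_n}(P)$, some subgroup $L\ge P$ of finite index in $P_n$ avoids $F^x$. Let $V$ be an irreducible $E*L$-module containing $V_{n-1}$. For $b=u_x^{-1}a_nu_x$, the projection $\pi_L(b)$ is a non-zero element of $E$. Lemma \ref{step} now gives an irreducible $E*P_n$-module $V_n\supseteq V$ with $bV_n\ne0$.
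\end{pf}

We turn to locally virtually nilpotent groups. These may have many confined subgroups, and we have to control the action of FC elements.

Let $P$ be finitely generated and virtually nilpotent. Fix a torsion-free nilpotent normal subgroup $P^\circ$ of finite index, and let $Z$ be its center. Centralizers in $P^\circ$ are isolated, so $\Delta(P)\cap P^\circ=Z$, and $Z$ has finite index in $\Delta(P)$.

\begin{df}
An irreducible $\Q P$-module $V$ is \emph{regular} if for every $z\in\Delta(P)$ of infinite order there is a polynomial $q\in\Q[t]$, not vanishing at any root of unity, with $q(z)V=0$.
\end{df}

It is enough to check the condition for some positive power of each $z$. In particular, it is enough to check it on $Z\setminus\{1\}$.

\begin{lemm}\label{reg}
Let $P\le L$ be finitely generated virtually nilpotent groups. Every regular $\Q P$-module $V$ embeds in a regular $\Q L$-module.
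\end{lemm}

\begin{pf}
Let $Z_1$ be the center of $L^\circ$, and put $Y=Z_1\cap P\le\Delta(P)$. The algebra $\Q Y$ acts on $V$ through a finite-dimensional quotient. So $\fm_0V\ne V$ for some maximal ideal $\fm_0$, which is the kernel of the algebra map defined by a character $\chi_0:Y\to\overline{\Q}^{\,*}$. By regularity $\chi_0$ is injective on $Y$. The group $\overline{\Q}^{\,*}$ is divisible of infinite torsion-free rank, and $Z_1$ is free abelian of finite rank. Hence $\chi_0$ extends to an injective character $\chi$ of $Z_1$. Let $\fm$ be the corresponding maximal ideal of $\Q Z_1$, and let $\fn$ be the intersection of its finitely many $L$-conjugates.

As a $\Q Z_1$-module, $U=\Q L\otimes_{\Q P}V$ has the direct summand $\Q Z_1\otimes_{\Q Y}V$. The quotient of this summand by $\fm$ is
$$(\Q Z_1/\fm)\otimes_{\Q Y/\fm_0}(V/\fm_0V)\ne0 .$$
Thus $\fn U$ is a proper $\Q L$-submodule of $U$. An irreducible quotient of $U/\fn U$ contains $V$. It is regular, because each $z\in Z_1\setminus\{1\}$ satisfies on it the product of the minimal polynomials of the numbers $\chi(z^g)$, $g\in L$, and none of these numbers is a root of unity.
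\end{pf}

The next lemma is a form of Zalesskii's theorem on ideals in group algebras of nilpotent groups \cite{Za}.

\begin{lemm}\label{control}
Let $V$ be a regular $\Q P$-module and $b\in\Q P$. If $bV=0$, then $\pi_{\Delta(P)}(b)V=0$.
\end{lemm}

\begin{pf}
Let $\fn$ be the annihilator of $V$ in $\Q Z$, and put $C=\Q Z/\fn$. This is a finite-dimensional algebra. Its radical is nilpotent and $P$-invariant, so it annihilates $V$ and is zero. Thus $C$ is a product of fields. By regularity, $z-1$ is a unit of $C$ for $1\ne z\in Z$. Put
$$S=\Q P/\fn\,\Q P=\bigoplus_tCt,$$
where $t$ runs over a transversal of $Z$ in $P$.

Suppose that $\sum c_tt\in S$ commutes with $P^\circ$. The finitely many cosets $tZ$ with $c_t\ne0$ are permuted by $P^\circ$, so they are fixed by a subgroup of finite index. For $y$ in this subgroup we have $t^y=zt$ with $z\in Z$ and $c_t(z-1)=0$, whence $z=1$. Therefore $c_t\neq0$ implies $t\in\Delta(P)$.

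In particular, the image $S^\circ$ of $\Q P^\circ$ in $S$ has center $C$. By Lemma \ref{known} (2), $S^\circ$ is a finite product of simple rings. Hence $S$, which is a finite sum of bimodules $S^\circ t$, is completely reducible under the two-sided action of $P^\circ\times P^\circ$. By Maschke's theorem it is completely reducible under $P\times P$. So the annihilator of $V$ in $S$ has a complementary ideal, and is generated by a central idempotent $e$. By the preceding paragraph $e$ is supported on $\Delta(P)$. In $S$ we have $b=be$, and so $\pi_{\Delta(P)}(b)=\pi_{\Delta(P)}(b)e$.
\end{pf}

\begin{lemm}\label{unit}
Let $V$ be a regular $\Q P$-module, and let $\alpha_0,\dots,\alpha_m$ be non-zero rational numbers. There is a finite set $Y\subseteq P$ such that
$$\Big(\alpha_0+\sum_{j\in J}\alpha_jg_j\Big)V\ne0$$
whenever $J\subseteq\{1,\dots,m\}$ and all $g_j\in P\setminus Y$.
\end{lemm}

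\begin{pf}
Choose a common eigenvector $v\in\overline\Q\otimes V$ for $Z$, and a linear form $\ell$ with $\ell(v)=1$. The character $\chi$ of $Z$ belonging to $v$ is injective. Fix a finite transversal of $Z$ in $\Delta(P)$.

Suppose that the displayed element annihilates $V$. By Lemma \ref{control} we may discard the terms with $g_j\notin\Delta(P)$. Write the others as $g_j=t_jz_j$, with $t_j$ in the transversal and $z_j\in Z$. Then
$$\sum_j\alpha_j\,\ell(t_jv)\,\chi(z_j)=-\alpha_0 .$$
Delete vanishing subsums on the left until none remains. At least one term is left, since $\alpha_0\neq0$. There are only finitely many possibilities for the coefficients of the resulting equation. By Lemma \ref{known} (3) and the injectivity of $\chi$, the remaining $z_j$ lie in a finite set that depends only on $V$ and the $\alpha_j$. Hence some $g_j$ lies in a fixed finite set $Y$.
\end{pf}

\begin{theom}\label{ThR}
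Let $G$ be a countable ICC group, and let $R$ be a locally virtually nilpotent normal subgroup. Then $\Q R$ has a $G$-faithful irreducible module.
\end{theom}

\begin{pf}
List the elements of $R$ as $r_1,r_2,\dots$, and the elements of $\Q R$ whose support contains $1$ as $a_1,a_2,\dots$. Starting from $P_0=1$ and $V_0=\Q$, we construct finitely generated $P_n\ge\langle P_{n-1},r_n\rangle$ in $R$ and regular $\Q P_n$-modules $V_n\supseteq V_{n-1}$ such that some $G$-conjugate of $a_n$ lies in $\Q P_n$ and does not annihilate $V_n$. Then $\bigcup V_n$ is as required.

Write $P=P_{n-1}$ and $a_n=\alpha_0+\sum_{j=1}^m\alpha_jf_j$, where the $f_j\ne1$ are distinct. Take $Y$ from Lemma \ref{unit} for the module $V_{n-1}$. Since $G$ is ICC, Neumann's lemma gives $x\in G$ with $f_j^x\notin Y$ for all $j$. Thus $\pi_P(a_n^x)V_{n-1}\ne0$.

Put $P_n=\langle P,f_1^x,\dots,f_m^x,r_n\rangle$. By Mal'cev's theorem, every subgroup of a polycyclic-by-finite group is an intersection of subgroups of finite index. So there is $L\ge P$ of finite index in $P_n$ with $\pi_L(a_n^x)=\pi_P(a_n^x)$. By Lemma \ref{reg}, $V_{n-1}$ embeds in a regular $\Q L$-module $V$. Lemma \ref{step} gives an irreducible summand $V_n\supseteq V$ of $\Q P_n\otimes_{\Q L}V$ with $a_n^xV_n\ne0$.

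It remains to see that $V_n$ is regular. Let $z\in\Delta(P_n)$ have infinite order. Some positive power $z^k$ lies in the core of $L$. It acts on each of the finitely many summands $h\otimes V$ as $h^{-1}z^kh\in\Delta(L)$ acts on $V$. The product of the corresponding polynomials annihilates $z^k$ on $V_n$.
\end{pf}

Finally we treat the non-amenable stage.

\begin{df}
A countable group $\Gamma$ is \emph{of type B} if it is trivial or satisfies the following two conditions.

{\rm (i)} $\Gamma$ has a non-abelian free subgroup.

{\rm (ii)} Every finite set $F\subseteq\Gamma\setminus\{1\}$ lies in a finitely generated subgroup that has a $C^*$-simple quotient in which no element of $F$ becomes trivial.
\end{df}

By Lemma \ref{known} (4), type B passes to finite direct products and to subgroups of locally finite index. It also passes to countable groups that are unions of chains of subgroups of type B.

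The proof of the next theorem follows the scheme of \cite{Ni,AN,Fl}, which rests on Formanek's comaximal ideals \cite{For}. Inequality (\ref{two}) is essentially \cite[Lemma 3.5]{AN}.

\begin{theom}\label{ThB}
Let $\Gamma$ be of type B, and let $E$ be a countable division ring. Then every crossed product $\cE=E*\Gamma$ is primitive.
\end{theom}

\begin{pf}
We may assume that $\Gamma\ne1$. Write $|r|$ for the size of the support of $r\in\cE$. Let $a\in\cE$ have $1$ in its support. We first find $x_1,\dots,x_n\in\Gamma$ such that
\begin{equation}\label{one}
\sum_{i=1}^n|r\,u_{x_i}a|\ge|r|\qquad\mbox{for all }r\in\cE .
\end{equation}
Put $F=\supp(a)\setminus\{1\}$, and take $H\supseteq F$ and a $C^*$-simple quotient $\theta:H\to Q$ as in (ii). Apply Lemma \ref{known} (5) to the elements $\theta(f)$, $f\in F$, and lift the resulting elements to $x_1,\dots,x_n\in H$.

For a finite set $Y\subseteq H$, define $\xi\in\ell^2(Q)$ by $\xi(q)=|Y\cap\theta^{-1}(q)|^{1/2}$. Then $\|\xi\|^2=|Y|$, and for $h\in H$ we have
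$$|Y\cap Yh|\le\sum_{q\in Q}\xi(q)\,\xi(q\theta(h)^{-1}).$$
The right and left regular representations are equivalent, so it follows that
$$\sum_{i=1}^n\sum_{f\in F}|Y\cap Yx_ifx_i^{-1}|\le\frac n2\,|Y| .$$
Splitting along the left cosets of $H$, we see that this holds for every finite $Y\subseteq\Gamma$. Take $Y=\supp(r)$. For $y\in Y$, the element $yx_i$ lies in the support of $ru_{x_i}a$ unless $y\in Yx_ifx_i^{-1}$ for some $f\in F$. Hence the left side of (\ref{one}) is at least $n|Y|/2\ge|Y|$.

Next, by (i) we can choose elements $y_{\nu l}\in\Gamma$ that freely generate a free group, where $l=1,2,3$ and $\nu$ runs over a countably infinite set. Put $s_\nu=\sum_lu_{y_{\nu l}}$. We claim that for every finite family $(c_\nu)$ in $\cE$ with $p=\sum|c_\nu|>0$,
\begin{equation}\label{two}
\Big|\sum_\nu c_\nu s_\nu\Big|\ge p+2 .
\end{equation}
Form the bipartite graph in which each of the $p$ pairs $(\nu,g)$ with $g\in\supp(c_\nu)$ is joined to the three group elements $gy_{\nu l}$. A cycle would give a non-empty reduced word in the $y_{\nu l}$ equal to $1$, so the graph is a forest. Suppose that $e_1$ group elements have degree one and $e_2$ have larger degree. Counting edges gives
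$$e_1+2e_2\le3p\le p+e_1+e_2-1,$$
and so $e_1\ge p+2$. Each element of degree one lies in the support of $\sum c_\nu s_\nu$. This proves (\ref{two}).

Now list the elements whose support contains $1$ as $a_1,a_2,\dots$. For each $a_m$ choose elements $x_{mi}$ as in (\ref{one}), use the pairs $(m,i)$ as indices $\nu$, and put
$$b_m=\sum_iu_{x_{mi}}\,a_m\,s_{(m,i)}\in\cE a_m\cE .$$
Suppose that $\sum_m r_m(1-b_m)=1$ for some finite family $(r_m)$. By (\ref{one}) and (\ref{two}),
$$\sum_m|r_m|+2\le\Big|\sum_m r_mb_m\Big|=\Big|\sum_m r_m-1\Big|\le\sum_m|r_m|+1,$$
which is absurd. So some maximal left ideal $\mathcal L$ contains every $1-b_m$. No $b_m$ annihilates $\cE/\mathcal L$, and every non-zero ideal contains some $b_m$. Hence $\cE/\mathcal L$ is faithful.
\end{pf}

\section{PROOF OF THEOREMS}

Let $G$ be as in Theorem \ref{Gen}, with series $(G_\alpha)$. Put
$$R=\rho(G),\qquad D=\Delta_G(R),$$
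and let a bar denote images in $G/R$. We shall use twice the following observation. A finitely generated subgroup $H$ of $D$ centralizes a subgroup of finite index in $R$, and so
\begin{equation}\label{fc}
H\cap R\ \mbox{ has finite image in }\ H/Z(H),
\end{equation}
where $Z(H)$ is the center of $H$.

\begin{lemm}\label{triv}
We have $\rho(\overline D)=1$. Hence every normal subgroup of $\overline D$ has trivial $\rho$ and trivial center.
\end{lemm}

\begin{pf}
Let $X$ be the inverse image of $\rho(\overline D)$ in $D$. It is normal in $G$. If $H\le X$ is finitely generated, then $H/(H\cap R)$ is virtually nilpotent. By (\ref{fc}), $H/Z(H)$ is finite-by-(virtually nilpotent). Being finitely generated, it is virtually nilpotent, and then so is $H$. Thus $X\le R$.
\end{pf}

\begin{lemm}\label{AB}
Every non-trivial normal subgroup of $\overline G$ contained in $\overline D$ contains a non-trivial normal subgroup of $\overline G$ of type A or of type B.
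\end{lemm}

\begin{pf}
Write the given subgroup as $\overline X$, with $X\lhd G$ and $X\le D$. The least ordinal $\beta$ with $X\cap G_\beta\not\le R$ is a successor $\alpha+1$. Replace $X$ by $X\cap G_{\beta}$, and put $Y=X\cap G_\alpha\le R$. Every finitely generated subgroup of $X/Y$ satisfies (T1) or (T2). Define $X_1\lhd G$ by $X_1/Y=\Rad(X/Y)$. Since $R$ is amenable, $X\cap R\le X_1$.

Suppose first that $X_1\not\le R$. We show that $\overline X_1$ is of type A. The finitely generated subgroups of $X_1/Y$ are amenable, so they satisfy (T1). In view of Lemma \ref{triv}, only residual finiteness has to be checked.

Let $H\le X_1$ be finitely generated and let $g\in H\setminus R$. We need a finite quotient of $\overline H$ in which $\overline g$ survives, and for this we are free to enlarge $H$. As $\overline X_1$ has trivial center, we may assume that $\overline g$ is not central in $\overline H$. Let $C/(H\cap Y)$ be the center of $H/(H\cap Y)$. The quotient of a residually finite group by its center is residually finite, so $H/C$ is residually finite. By (\ref{fc}) the image of $H\cap R$ in $H/C$ is finite, so $H/C(H\cap R)$ is residually finite too. This group is the quotient of $\overline H$ by a central subgroup, and hence $\overline g$ survives in it.

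Suppose next that $X_1=X\cap R$. We show that $\overline X$ is of type B. Let $F$ be a non-empty finite subset of $X\setminus R$. By Lemma \ref{rad} (1), there is a finitely generated subgroup $H/Y$ of $X/Y$ that contains the image of $F$ and whose amenable radical avoids that image. Then $H/Y$ is not amenable, so it satisfies (T2). Its normal subgroup $(H\cap R)/Y$ is amenable. Therefore $\overline H$ has a non-abelian free subgroup, and it maps onto the $C^*$-simple group $(H/Y)/\Rad(H/Y)$, in which no element of $F$ becomes trivial.
\end{pf}

\begin{pf}[Proof of Theorem \ref{Gen}]
(1) Suppose that $\Delta(G)=1$. By Lemma \ref{known} (1) we may take $K=\Q$. By Theorem \ref{ThR}, $\Q R$ has a $G$-faithful irreducible module.

Let $\overline A$ be maximal among the normal subgroups of $\overline G$ that lie in $\overline D$ and are of type A. It exists by Zorn's lemma and Lemma \ref{triv}. Let $M_1$ be its inverse image in $G$, so that $R\le M_1\le RD$. By Lemma \ref{rad} (3), subgroups of locally finite index in $\overline A$ are of type A. Hence Theorem \ref{ThA} and Lemma \ref{ext} give a $G$-faithful irreducible $\Q M_1$-module.

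Put $D_1=\Delta_G(M_1)\le D$. The subgroup $D_1\cap M_1=\Delta(M_1)$ is a normal FC-subgroup of $G$, so it lies in $R$. Thus $\overline D_1\cap\overline A=1$. Let $\overline B$ be maximal among the normal subgroups of $\overline G$ that lie in $\overline D_1$ and are of type B, and let $M_2$ be the inverse image of $\overline A\times\overline B$ in $G$. Then $M_2\le M_1D_1$ and $M_2/M_1\cong\overline B$. Theorem \ref{ThB} and Lemma \ref{ext} give a $G$-faithful irreducible $\Q M_2$-module.

Put $D_2=\Delta_G(M_2)\le D_1$. As before $D_2\cap M_2\le R$, so $\overline D_2$ meets $\overline A\times\overline B$ trivially. If $\overline D_2\ne1$, then by Lemma \ref{AB} it contains a non-trivial normal subgroup $\overline X$ of $\overline G$ of type A or B. In the first case $\overline A\times\overline X$ contradicts the maximality of $\overline A$. In the second case $\overline B\times\overline X$ contradicts the maximality of $\overline B$. Therefore $D_2\le R\le M_2$, and $\Q G$ is primitive by Lemma \ref{int}.

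(2) The necessity of $\Delta(G)=1$ is known (see \cite{Ps77}), and we recall the reason. Let $KG$ have a faithful irreducible module $V$. Then $KG$ is prime, so $\Delta(G)$ is torsion-free abelian. If $\Delta(G)\ne1$, the class sum $z$ of a non-identity element of $\Delta(G)$ is central and transcendental over $K$. Hence $K(z)$ embeds in $\End_{KG}V$. The latter has countable dimension over $K$, whereas $K(z)$ has uncountable dimension, a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{Main}]
By Lemma \ref{lin}, this is a special case of Theorem \ref{Gen}.
\end{pf}

We end with some consequences.

\begin{coro}
Let $G$ be a countable ICC group and $K$ a field of characteristic zero. Then $KG$ is primitive in each of the following cases.

$(1)$ $G$ is locally linear.

$(2)$ $G$ is the union of a chain of residually finite, virtually soluble groups.

$(3)$ $G$ has an ascending normal series whose factors are locally nilpotent or locally finite.

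$(4)$ $G$ has an ascending normal series in which every finitely generated subgroup of a factor is linear or embeds in a hyperbolic group.
\end{coro}

\begin{pf}
Only (4) needs comment. A subgroup $H$ of a hyperbolic group is virtually cyclic or has a non-abelian free subgroup. In the second case, $H/\Rad(H)$ has trivial amenable radical and only countably many amenable subgroups, so it is $C^*$-simple by \cite{BKKO}.
\end{pf}

Since an infinite simple group is ICC, case (1) includes every countably infinite simple locally linear group. Case (2) includes the union of the iterated wreath products $W_1=\Z$, $W_{n+1}=\Z\wr W_n$.

Our last corollary extends, for countable groups in characteristic zero, the theorem of \cite{Ni} on strictly ascending HNN extensions of free groups.

\begin{coro}
Let $F$ be a countable locally linear ICC group, and let $\varphi$ be an injective endomorphism of $F$ that is not surjective. Put $F_\varphi=\langle F,t\mid t^{-1}ft=\varphi(f),\ f\in F\rangle$. Then $KF_\varphi$ is primitive for every field $K$ of characteristic zero.
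\end{coro}

\begin{pf}
The groups $F_i=t^iFt^{-i}$ $(i\in\Z)$ form a strictly ascending chain. Their union $N$ is a locally linear normal subgroup with $F_\varphi/N\cong\Z$. Each $F_i$ is ICC, so $\Delta(F_\varphi)\cap N=1$, and hence $\Delta(F_\varphi)$ centralizes $N$. An element $t^nf$ with $f\in F_i$ conjugates $F_i$ onto $F_{i+n}$, so it can centralize $N$ only if $n=0$. Thus $\Delta(F_\varphi)=1$, and Theorem \ref{Main} applies.
\end{pf}

\end{document}
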